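# Brieskorn spheres and a short proof of the Pitsch–Riba classification of level-$p$ invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $p\ge5$, Pitsch and Riba classified the invariants of $\mathbb Z/p$-homology spheres that come from 2-cocycles on the abelianization of the level-$p$ mapping class group. We give a short proof that also covers $p=3$. Their cohomological obstruction is replaced by one example: a Brieskorn sphere whose gluing map is a product of $p^3$-th powers of Dehn twists and whose Casson invariant is prime to $p$.

## 1. Introduction

Let $\Sigma_g\subset S^3$ be the standard Heegaard surface, and let $\mathcal M=\mathcal M_{g,1}$ be its mapping class group relative to a disc. Regluing the two handlebodies by $x\in\mathcal M$ gives an oriented manifold $S_x$, which is unchanged by stabilization. Let $\mathcal M[m]$ be the kernel of the action on $H_1(\Sigma_g;\mathbb Z/m)$.

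Fix an odd prime $p$ and put $G=\mathcal M[p]$. Let $\mathcal S[p]$ be the set of oriented diffeomorphism classes of the manifolds $S_x$ with $x\in G$, over all genera. An *invariant* is a function $F:\mathcal S[p]\to\mathbb F_p$ with $F(S^3)=0$. We write
$$F(x)=F(S_x),\qquad \delta F(x,y)=F(x)+F(y)-F(xy).$$
Call $F$ *admissible* if, for every $g\ge4$, the value $\delta F(x,y)$ depends only on the classes of $x$ and $y$ in $G^{\rm ab}$.

These are exactly the invariants "induced by families of 2-cocycles on the abelianization" in [PR]. An induced invariant has the given family as its coboundary. Conversely, an admissible $F$ is induced by the family $\delta F$.

**Theorem A.** *Let $p$ be an odd prime. For $M\in\mathcal S[p]$, let $n_0,n_1,n_2\in\mathbb F_p$ be the first three $p$-adic digits of $n=|H_1(M;\mathbb Z)|$, and put*
$$u=n_0n_1+\frac{n_0-1}{2},\qquad v=n_0n_2+\frac{n_0-1}{2}.$$
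*Then $u,u^2,\dots,u^{p-1},v$ is a basis of the space of admissible invariants. In particular, every admissible invariant is homological.*

### Previous work

For $p\ge5$, this is the main theorem of Pitsch and Riba [PR, Theorem 1.4], who write $\varphi$ and $\mathcal P$ for $u$ and $v$. They leave $p=2,3$ open. I know of no other proof.

The main difficulty is to show that the Casson invariant $\lambda$, reduced mod $p$, has no admissible extension. Riba [Ri] related this to the first characteristic class of surface bundles. The proof in [PR] has three stages.

1. It develops an obstruction theory for cocycles and lists the candidate cocycles by computing coinvariants.
2. It uses the second mod-$p$ Johnson homomorphism to identify the class of the Casson candidate with the restriction of a generator of $H^2(\mathcal M;\mathbb F_p)$.
3. It shows that this restriction is nonzero, using a seven-term exact sequence and vanishing theorems for the cohomology of finite symplectic groups.

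### What is new

The proof below computes no cohomology group, uses no higher Johnson homomorphism, and uses no result of [PR]. It includes the case $p=3$. The main difficulty is settled by the following example.

**Theorem B.** *For every odd $m\ge3$, there is a product $w\in\mathcal M_{2,1}$ of $m$-th powers of Dehn twists such that $S_w$ is an integral homology sphere and*
$$24\lambda(S_w)\equiv\pm12\pmod m.$$

Theorem B also gives explicit counterexamples to Perron's conjecture, which [PR] disproves indirectly.

Several ideas are borrowed, and are reproved here. Gilmer [Gi] varied the parameters of the same Seifert manifolds to compare $S^3$, $\Sigma(2,3,5)$ and $\Sigma(2,3,7)$ for small moduli. Step 1 of §4.2 follows Pitsch's argument over $\mathbb Z$ [Pi]. Versions of Lemma 1, of Lemma 2(c), and of the argument with $-\mathrm{Id}$ in Step 3 occur in [PR].

## 2. Background

Let $g\ge4$. Write $H=H_1(\Sigma_g;\mathbb Z)=A\oplus B$, where $A=\langle a_i\rangle$ and $B=\langle b_i\rangle$ are spanned by dual meridians of the two handlebodies. Write the action of $x\in\mathcal M$ in blocks:
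$$x_*=\begin{pmatrix}E_x&Q_x\\R_x&D_x\end{pmatrix},\qquad \Delta(x)=\det D_x.$$
Let $\mathcal I=\{x:x_*=\mathrm{Id}\}$ be the Torelli group. Let $\mathcal D[m]$ be the subgroup generated by the $m$-th powers of all Dehn twists. For $K=\{i<j<k\}$, put $a_K=a_i\wedge a_j\wedge a_k$ and $b_K=b_i\wedge b_j\wedge b_k$.

We use the following published facts.

**(F1) Heegaard splittings** (see [Pi, §1]). The two handlebody groups $\mathcal A,\mathcal B\subset\mathcal M$ satisfy $S_{\alpha x\beta}\cong S_x$ for $\alpha\in\mathcal A$ and $\beta\in\mathcal B$. The images of $\mathcal A$, $\mathcal B$ and $\mathcal A\cap\mathcal B$ in $\mathrm{Sp}_{2g}(\mathbb Z)$ are the subgroups $\{R=0\}$, $\{Q=0\}$ and $\{Q=R=0\}$. By Mayer–Vietoris, $H_1(S_x;\mathbb Z)\cong\operatorname{coker}D_x$.

**(F2) Johnson** [Jo]. There is an $\mathcal M$-equivariant surjective homomorphism $\tau:\mathcal I\to\Lambda^3H$ through which every homomorphism $\mathcal I\to\mathbb F_p$ factors.

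**(F3) Morita** ([Mo1] and [Mo2, Theorem 4.3]; see also [Pi]). We have
$$\tau(\mathcal I\cap\mathcal A)=A\wedge H\wedge H,\qquad \tau(\mathcal I\cap\mathcal B)=B\wedge H\wedge H.$$
For $s,t\in\mathcal I$, we have $\delta\lambda(s,t)=\pm2J(\tau s,\tau t)$, with a sign fixed by conventions. Here $J$ is the bilinear form with $J(b_K,a_K)=1$ that vanishes on all other pairs of basis monomials.

**(F4) Perron, Putman, Sato** ([Pe], [Pu], [Sa]). The group $G^{\rm ab}$ has exponent $p$.

**(F5) Mennicke** [Me]. The level-$m$ subgroup of $\mathrm{Sp}_{2g}(\mathbb Z)$ is generated by the $m$-th powers of the transvections induced by Dehn twists. Thus $\mathcal M[m]=\mathcal I\cdot\mathcal D[m]$.

**(F6) Brieskorn spheres** ([Se], [FS], [NW]; the formula is reproduced in [Ni, §1]). A Seifert fibred integral homology sphere with three exceptional fibres, of orders $a,b,c$, is $\Sigma(a,b,c)$ up to orientation. Its Casson invariant is given by
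$$24\lambda(\Sigma(a,b,c))=-3-abc+\frac1{abc}+\frac{bc}a+\frac{ca}b+\frac{ab}c-12\big(s(bc,a)+s(ca,b)+s(ab,c)\big).$$
The Dedekind sum $s(h,k)$ depends only on $h$ mod $k$, and $12\,s(\pm1,k)=\pm(k-3+2/k)$.

We also need one piece of linear algebra.

**Lemma 1.** *Let $m\ge0$, where $\mathbb Z/0=\mathbb Z$. Suppose that $\Delta(x)$ and $\Delta(y)$ are the same unit of $\mathbb Z/m$. Then $y_*\equiv(\alpha x\beta)_*\pmod m$ for some $\alpha\in\mathcal A$ and $\beta\in\mathcal B$.*

*Proof.* A symplectic matrix over $\mathbb Z/m$ with invertible block $D$ factors as
$$\begin{pmatrix}E&Q\\R&D\end{pmatrix}=\begin{pmatrix}1&QD^{-1}\\0&1\end{pmatrix}\begin{pmatrix}{}^tD^{-1}&0\\0&D\end{pmatrix}\begin{pmatrix}1&0\\D^{-1}R&1\end{pmatrix},$$
with $QD^{-1}$ and $D^{-1}R$ symmetric. By (F1), the outer factors lift to $\mathcal A$ and $\mathcal B$ respectively.

The middle factors of $x_*$ and $y_*$ differ by the block diagonal matrix determined by $D_yD_x^{-1}\in\mathrm{SL}_g(\mathbb Z/m)$. This lifts to $\mathcal A$, because $\mathrm{SL}_g(\mathbb Z)\to\mathrm{SL}_g(\mathbb Z/m)$ is onto. ∎

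## 3. Proof of Theorem B

### A family of genus-two splittings

Let $P$ be a pair of pants with oriented boundary curves $q_1,q_2,q_3$. Then $V=P\times[0,1]$ is a genus-two handlebody. Let $T_1,T_2,T_3$ be the Dehn twists, all of the same handedness, about the disjoint curves $\gamma_i=q_i\times\{\frac12\}$ in $\partial V$. Let $Y(k_1,k_2,k_3)$ be obtained by gluing $V$ to $-V$ by $T_1^{k_1}T_2^{k_2}T_3^{k_3}$.

In the untwisted double of $V$, the exterior of the three curves $\gamma_i$ is $P\times S^1$. The meridian of $\gamma_i$ is the circle fibre $h$, and its surface framing is $q_i$. Regluing by a power of a twist is Dehn surgery on the twisting curve. So, for a suitable orientation of $h$, the manifold $Y(k_1,k_2,k_3)$ is the filling of $P\times S^1$ along the slopes $h+k_iq_i$.

If no $k_i$ is zero, this is a Seifert manifold in which the cores of the fillings are fibres of orders $|k_i|$. Its first homology has generators $h,q_1,q_2,q_3$ and relations
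$$q_1+q_2+q_3=0,\qquad h+k_iq_i=0\quad(i=1,2,3).$$
The determinant of this presentation is $\pm(k_1k_2+k_2k_3+k_3k_1)$.

The handlebody $V$ is a boundary connected sum of two solid tori with longitudes $\gamma_2$ and $\gamma_3$. Doubling a solid torus with a single twist about a longitude gives the genus-one splitting of $S^3$. Hence $Y(0,-1,-1)$ is $S^3$ with its standard genus-two splitting. Using this to regard the $\gamma_i$ as curves on $\Sigma_2$, away from the fixed disc, we obtain
$$Y(k_1,k_2,k_3)\cong\pm S_w,\qquad w=T_1^{k_1}T_2^{k_2+1}T_3^{k_3+1}.\tag{1}$$

### Choice of parameters

The point $(0,-1,-1)$ lies on the two-sheeted hyperboloid $k_1k_2+k_2k_3+k_3k_1=1$. We find a point congruent to it mod $m$ on the other sheet.

By Dirichlet's theorem, there is a prime $\ell$ with $\ell\equiv1\pmod4$ and $\ell\equiv-1\pmod m$. Since $-1$ is a square mod $\ell$, there is a positive multiple $a$ of $m$ with $a^2+1=\ell\ell'$ for some integer $\ell'>0$. Then $\ell'\equiv-1\pmod m$. Put $b=a+\ell$ and $c=a+\ell'$, so that
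$$bc-ab-ac=1,\qquad (a,b,c)\equiv(0,-1,-1)\pmod m.\tag{2}$$
Thus
$$w=T_1^{-a}\,T_2^{b+1}\,T_3^{c+1}\in\mathcal D[m].$$
By (1) and (2), $S_w\cong\pm Y(-a,b,c)$ is an integral homology sphere. By (F6), it is $\pm\Sigma(a,b,c)$.

### The Casson invariant

Put $\sigma=b+c-a$. The equation in (2) gives $bc\equiv1\pmod a$, $ca\equiv-1\pmod b$ and $ab\equiv-1\pmod c$. It also gives $\frac1a-\frac1b-\frac1c=\frac1{abc}$. Therefore
$$12\big(s(bc,a)+s(ca,b)+s(ab,c)\big)=3-\sigma+\frac2{abc}.$$
Squaring the same equation and dividing by $abc$ gives
$$\frac{bc}a+\frac{ca}b+\frac{ab}c=2\sigma+\frac1{abc}.$$
Substituting both identities in (F6), we get
$$24\lambda(\Sigma(a,b,c))=3\sigma-abc-6\equiv-12\pmod m,$$
because $\sigma\equiv-2$ and $a\equiv0$. Reversing orientation changes only the sign of $\lambda$. ∎

**Corollary C.** *For every odd prime $p$ and every $g\ge4$, there are $w\in\mathcal D[p^3]$ and $t_0\in\mathcal I$ such that $S_w\cong S_{t_0}$ and $p\nmid\lambda(S_w)$.*

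*Proof.* Take $m=p^3$ in Theorem B and stabilize $w$. Then $p^3$ divides $12(2\lambda(S_w)\mp1)$. Since $p^3\nmid12$, we get $2\lambda(S_w)\equiv\pm1\pmod p$.

Also $\Delta(w)=\pm1$ and $\Delta(w)\equiv1\pmod p$, so $\Delta(w)=1$. Lemma 1, applied over $\mathbb Z$ with $y=1$, gives an element $t_0=\alpha w\beta\in\mathcal I$. ∎

## 4. Proof of Theorem A

### 4.1. The listed functions are admissible and independent

For $x\in G$, we have $\Delta(x)\equiv1\pmod p$ and $n=|\Delta(x)|$. So either $n_0=1$ and $\Delta(x)=n$, or $n_0=-1$ and $\Delta(x)=-n$. In the second case, the first three digits of $-n$ are $1,\,-1-n_1,\,-1-n_2$ in $\mathbb F_p$. In both cases,
$$\Delta(x)\equiv1+p\,u(x)+p^2v(x)\pmod{p^3},\tag{3}$$
where $u(x)$ and $v(x)$ are represented by integers in $\{0,\dots,p-1\}$.

For $x,y\in G$, we have $D_{xy}=D_xD_y+R_xQ_y$. Here $D_xD_y\equiv\mathrm{Id}\pmod p$ and $R_xQ_y\equiv0\pmod{p^2}$. Hence
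$$\Delta(xy)\equiv\Delta(x)\Delta(y)+\operatorname{tr}(R_xQ_y)\pmod{p^3}.$$
Comparing digits gives, in $\mathbb F_p$,
$$u(xy)=u(x)+u(y),$$
$$-\delta v(x,y)=u(x)u(y)+\Big\lfloor\frac{u(x)+u(y)}p\Big\rfloor+\operatorname{tr}\Big(\frac{R_x}p\,\frac{Q_y}p\Big).$$
So $\delta v$ and all the $\delta(u^k)$ depend only on $x_*$ and $y_*$ mod $p^2$. The group $G/\mathcal M[p^2]$ is abelian, so $v$ and the powers $u^k$ are admissible.

Let $T$ be the Dehn twist about a curve of class $a_1+b_1$ in the first handle. Choose its handedness so that $T^k_*(b_1)=b_1+k(a_1+b_1)$. Then
$$\Delta(T^k)=1+k.\tag{4}$$
Thus $(u,v)$ takes every value in $\mathbb F_p^2$ on the powers of $T^p$. It follows that $u,\dots,u^{p-1},v$ are linearly independent.

### 4.2. They span

Let $F$ be admissible and fix $g\ge4$. Put $C=\delta F$ and $N=[G,G]$.

**Lemma 2.**

(a) *$F(zx)=F(z)+F(x)=F(xz)$ for $z\in N$ and $x\in G$.*

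(b) *$F(wx)=F(x)$ for $w\in\mathcal D[p^3]$ and $x\in G$.*

(c) *The restriction of $C$ to $\mathcal I\times G$ is a homomorphism in each variable.*

*Proof.* (a) By admissibility, $C(z,x)=C(1,x)=0$ and $C(x,z)=C(x,1)=0$.

(b) Let $U$ be a Dehn twist of either handedness. Then $U^p\in G$, so $U^{p^2}\in N$ by (F4). By (a),
$$F(U^{p^3}x)=pF(U^{p^2})+F(x)=F(x).$$

(c) By (a), $F|_N$ is a homomorphism. It is invariant under conjugation by $G$, since $F(xzx^{-1})+F(x)=F(xz)=F(z)+F(x)$. The usual commutator identities then show that
$$\omega(x,y):=F(xyx^{-1}y^{-1})=F(xy)-F(yx)$$
is a homomorphism in each variable on $G\times G$.

Let $t\in\mathcal I$. By (F3), there are $\alpha\in\mathcal I\cap\mathcal A$ and $\beta\in\mathcal I\cap\mathcal B$ with $\tau(t)=\tau(\alpha\beta)$. By (F2) and (F4), $t$ and $\alpha\beta$ have the same class in $G^{\rm ab}$. Using (F1), we get
$$C(t,x)=F(\alpha\beta)+F(x)-F(\alpha\beta x)=F(x\beta)-F(\beta x)=\omega(x,\beta).$$
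This is additive in $x$. It is also additive in $t$: if $(\alpha',\beta')$ is a choice for $t'$, then $(\alpha\alpha',\beta\beta')$ is a choice for $tt'$. ∎

By (F1), the functions $F$, $C$ and $\lambda$ are invariant under conjugation by $\mathcal A\cap\mathcal B$. Fix $r\in\mathcal A\cap\mathcal B$ with $r_*=-\mathrm{Id}$. It acts as $-1$ on $\Lambda^3H$, so by (F2),
$$f(rtr^{-1})=-f(t)\quad\text{for every homomorphism }f:\mathcal I\to\mathbb F_p.\tag{5}$$

**Step 1: $F=\kappa\lambda$ on $\mathcal I$ for some $\kappa\in\mathbb F_p$.**

By Lemma 2(c) and (F2), the restriction of $C$ to $\mathcal I\times\mathcal I$ comes from a bilinear form $\bar C$ on $\Lambda^3H$. We have $C(\alpha,t)=C(t,\beta)=0$ for $\alpha\in\mathcal I\cap\mathcal A$ and $\beta\in\mathcal I\cap\mathcal B$. By (F3), $\bar C$ therefore vanishes on every pair of basis monomials not of the form $(b_K,a_L)$.

By (F1), $\bar C$ is invariant under the sign changes $(a_i,b_i)\mapsto(-a_i,-b_i)$ and under permutations of the indices. If $K\ne L$, a sign change at an index in $K\setminus L$ gives $\bar C(b_K,a_L)=0$. Permutations show that $\bar C(b_K,a_K)$ is independent of $K$. So $\bar C$ is a multiple of $J$.

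By (F3), $F-\kappa\lambda$ is a homomorphism on $\mathcal I$ for some $\kappa$. It is invariant under conjugation by $r$, so it vanishes by (5).

**Step 2: $F$ vanishes on $\mathcal I$.**

Take $w$ and $t_0$ from Corollary C. By Lemma 2(b) and Step 1,
$$0=F(w)=F(t_0)=\kappa\,\lambda(S_w).$$
Since $p\nmid\lambda(S_w)$, we get $\kappa=0$.

**Step 3: $F(tx)=F(x)$ for $t\in\mathcal I$ and $x\in G$.**

Since $r_*$ is central, $rxr^{-1}=xt'$ for some $t'\in\mathcal I$. Step 2 gives $C(t,t')=0$. By Lemma 2(c) and (5),
$$C(t,x)=C(rtr^{-1},xt')=-C(t,x)-C(t,t')=-C(t,x).$$
So $C(t,x)=0$, and $F(tx)=F(t)+F(x)=F(x)$.

**Step 4: conclusion.**

By Step 3, Lemma 2(b) and (F5), the value $F(x)$ depends only on $x_*$ mod $p^3$. By Lemma 1 and (F1), it therefore depends only on $\Delta(x)$ mod $p^3$.

By (3) and (4), we may thus replace $x$ by $T^{p^2v(x)+pu(x)}$. Since $T^{p^2}\in N$, Lemma 2(a) gives
$$F(x)=v(x)\,F(T^{p^2})+F(T^{pu(x)}).\tag{6}$$
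The last term is a function of $u(x)\in\mathbb F_p$ that vanishes at $0$. Every such function is a linear combination of $u,\dots,u^{p-1}$.

The manifolds $S_{T^k}$ do not depend on $g$, so neither do the coefficients in (6). Every member of $\mathcal S[p]$ occurs in some genus $g\ge4$. Hence $F$ is a linear combination of $u,\dots,u^{p-1},v$. This proves Theorem A. ∎

## 5. Two consequences

**The cocycles.** By Theorem A and §4.1, the coboundary of every admissible invariant is pulled back from $G/\mathcal M[p^2]\cong\mathfrak{sp}_{2g}(\mathbb F_p)$, as in [PR, Proposition 1.3]. By (6), the admissible invariants with $\delta F=0$ are exactly the multiples of $u$. So the cocycles form a space of dimension $p-1$. The dimension $p$ stated in that proposition is that of the space of invariants.

**Perron's conjecture.** Write $x\in G$ as $x=td$ with $t\in\mathcal I$ and $d\in\mathcal D[p]$. Perron [Pe] conjectured that $\lambda(S_t)$ mod $p$ is an invariant of $S_x$. For the elements of Corollary C, this rule assigns $0$ to $w$ and a nonzero value to $t_0$, although $S_w\cong S_{t_0}$. So the conjecture fails for every odd prime, independently of §4.

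For $p\ge5$, it suffices to take $m=p$ in Theorem B. For example, $m=5$, $\ell=89$ and $a=55$ give
$$w=T_1^{-55}\,T_2^{145}\,T_3^{90}\in\mathcal D[5],\qquad S_w\cong\pm\Sigma(55,89,144).$$
Here $\lambda(\Sigma(55,89,144))=-29348$, which is not divisible by $5$.
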